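\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ctr}{\rightrightarrows}

\title[A sharp combination theorem]{A sharp Klein--Maskit combination theorem for Anosov and relatively Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

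\begin{document}

\begin{abstract}
We prove a combination theorem for finite graphs of transverse, relatively Anosov, and Anosov subgroups of a semisimple Lie group. In the Anosov case its hypotheses are necessary as well as sufficient. For amalgams and HNN extensions, it replaces the second antipodality hypothesis of Dey and Kapovich by the optimal one, which an example shows cannot be omitted. As an application, doubles of finite volume rank one manifolds along closed geodesics have relatively Anosov fundamental groups after passing to a finite cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A combination theorem tells when a discrete group can be assembled from smaller ones. The prototype is Klein's theorem on free products of Kleinian groups. Maskit extended it to amalgamated free products and HNN extensions and showed that geometric finiteness survives these constructions; see \cite{Maskit}. Traaseth and Weisman \cite{TW} proved results of the same kind for convergence groups.

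In higher rank, convex cocompact groups are replaced by {\em Anosov} subgroups, geometrically finite groups by {\em relatively Anosov} subgroups \cite{KL}, and general Kleinian groups by {\em transverse} (or regular antipodal) subgroups \cite{KLP,CZZ1}. Free products of Anosov subgroups were treated in \cite{DKL,DK1}. The work closest to ours is that of Dey and Kapovich \cite{DK}, who proved analogs of both of Maskit's theorems for Anosov subgroups. Dey and Tsouvalas \cite{DT} deduced from it a virtual amalgam theorem, and Danciger, Gu\'eritaud and Kassel \cite{DGK} obtained related results through convex projective geometry. For groups with cusps, Zhu and Zimmer \cite{ZZ} constructed certain relatively Anosov free products, and an extension of \cite{DK} to relatively Anosov groups was proposed in \cite{TW}.

Three questions remain after \cite{DK}. Its theorems require parts of the limit sets to be antipodal to entire ping-pong sets; is this needed? They have no converse \cite[Example 1.3]{DK}; is there a ping-pong criterion that detects every Anosov splitting? And do they hold in the presence of cusps? We answer these questions below.

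\subsection{Main results}
Let $G$ be a semisimple Lie group of noncompact type with finite center, either connected or, more generally, as in \cite[Assumption 3.1]{DK}. Fix a face $\tau_{\rm mod}$ of the model chamber that is invariant under the opposition involution, and put $\F={\rm Flag}(\tau_{\rm mod})$. Antipodality, limit sets $\La(\cdot)$, and the three classes of subgroups above all refer to $\F$; see \S\ref{sec:prelim}.

Let $\G$ be a countable group acting on a tree $T$ without inversions and with finitely many orbits of edges. We assume that $T$ has an edge and has no vertex of valence one. Let $\G$ act on $\F$ through a homomorphism $\rho:\G\to G$. A subgroup of $\G$ is called transverse, relatively Anosov, or Anosov if its image is so and it meets $\ker\rho$ in a finite group. We write $\G_v,\G_e$ for the stabilizers of vertices and edges, and $\La_v,\La_e$ for their limit sets. Edges are oriented, and $\bar e$ is the reverse of $e$.

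\begin{definition}
An {\em interactive system of depth $k\ge1$} is a family of compact sets $X_e\subset\F$ with nonempty interiors, indexed by the edges of $T$, such that $\g X_e=X_{\g e}$ for $\g\in\G$ and, for every reduced edge path $e_0,\dots,e_m$ with $m\ge k$,
\[
X_{e_m}\subset X_{e_0}^\circ\qquad\text{and}\qquad X_{e_m}\text{ is antipodal to }X_{\bar e_0}.
\]
The limit sets are {\em compatible} if $\La_v\setminus\La_e$ is antipodal to $\La_w$ whenever $v$ and $w$ are vertices on opposite sides of an edge $e$.
\end{definition}

Compatibility does not involve the sets $X_e$. Given an interactive system, it only has to be checked for $v,w$ at distance at most $3k$, and only for adjacent $v,w$ if $k=1$ (Lemma \ref{lem:far}).

A subgroup $H$ of a transverse group $\De$ is {\em dynamically cocompact} if $\De=HR$ for a subset $R$ with $\La(R)\cap\La(H)=\emptyset$. This holds if $H$ is Anosov, and more generally if $H$ is fully quasiconvex (Lemma \ref{lem:Q}).

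\begin{maintheorem}[Combination]\label{A}
Assume that
\begin{enumerate}[(i)]
\item the vertex groups are transverse, and each edge group is dynamically cocompact in the adjacent vertex groups;
\item the limit sets are compatible;
\item there is an interactive system.
\end{enumerate}
Then $\G$ is transverse, and $\rho$ is injective if it is injective on the vertex groups. The set $\La(\G)\setminus\bigcup_v\La_v$ consists of conical points and is in equivariant bijection with the set of ends of $T$.

If the vertex groups are Anosov, so is $\G$. If they are relatively Anosov, so is $\G$, and each peripheral subgroup of $\G$ fixes a vertex.
\end{maintheorem}

Since the depth is arbitrary, the edge groups need not be malnormal. This is what makes a converse possible.

\begin{maintheorem}[Converse]\label{B}
Suppose that $\G$ is relatively Anosov, that each peripheral subgroup fixes a vertex, and that the edge groups are fully quasiconvex in $\G$. Then the limit sets are compatible and there is an interactive system.

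Consequently, if the vertex groups are Anosov, then $\G$ is Anosov if and only if the edge groups are quasiconvex in the vertex groups, the limit sets are compatible, and there is an interactive system.
\end{maintheorem}

We now specialize to the setting of \cite{DK}. Let $\G_A,\G_B<G$ and $H=\G_A\cap\G_B$. An {\em interactive pair} consists of $H$-invariant compact sets $A,B\subset\F$ with nonempty disjoint interiors such that $\alpha B\subset A^\circ$ and $\beta A\subset B^\circ$ for all $\alpha\in\G_A\setminus H$ and $\beta\in\G_B\setminus H$. Next let $M<G$, $f\in G$, and $H_\pm=M\cap f^{\pm1}Mf^{\mp1}$. An {\em interactive triple} consists of compact sets $A,B_+,B_-$ with nonempty, pairwise disjoint interiors and $B_+\cap B_-=\emptyset$, such that $H_\pm$ preserves $B_\pm$, $\mu B_\pm\subset A^\circ$ for $\mu\in M\setminus H_\pm$, $f^{\pm1}A\subset B_\pm$, and $f^{\pm1}B_\pm\subset B_\pm^\circ$. In these situations $\langle\G_A,\G_B\rangle$ and $\langle M,f\rangle$ are the corresponding amalgam and HNN extension \cite[\S3.3]{DK}.

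\begin{maintheorem}[Amalgams and HNN extensions]\label{C}\
\begin{enumerate}[(i)]
\item Let $\G_A,\G_B,H$ be Anosov (resp.\ relatively Anosov), and let $(A,B)$ be an interactive pair with $A^\circ$ antipodal to $B^\circ$. Then $\langle\G_A,\G_B\rangle$ is Anosov (resp.\ relatively Anosov) if and only if
\[
\La(\G_A)\setminus\La(H)\ \text{ is antipodal to }\ \La(\G_B)\setminus\La(H).
\]
\item Let $M,H_+$ be Anosov (resp.\ relatively Anosov), and let $(A,B_\pm)$ be an interactive triple with $A^\circ$ antipodal to $B_\pm^\circ$ and $B_+$ antipodal to $B_-$. Then $\langle M,f\rangle$ is Anosov (resp.\ relatively Anosov) if and only if
\[
\La(M)\setminus\La(H_+)\ \text{ is antipodal to }\ f\La(M)\setminus\La(H_+).
\]
\item The displayed condition in (i) can fail, even for cyclic Anosov subgroups $\G_A,\G_B$ of $\SL_3(\R)$ with trivial intersection.
\end{enumerate}
\end{maintheorem}

Theorem A of \cite{DK} assumes, in place of the condition in (i), that $\La(\G_A)\setminus\La(H)$ is antipodal to all of $B$ and that $\La(\G_B)\setminus\La(H)$ is antipodal to all of $A$. Theorem B of \cite{DK} assumes that $\La(M)\setminus\La(H_\pm)$ is antipodal to $B_\pm$. Since $\La(\G_B)\subset B$ and $f\La(M)\subset B_+$, and since quasiconvex subgroups of Anosov groups are Anosov, Theorem \ref{C} contains both results.

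Our application concerns a statement that Douba and Tsouvalas \cite{DoT}, following a suggestion of Oh, put forward as likely to be true. The compact case is due to Dey and Tsouvalas \cite{DT}.

\begin{maintheorem}[Doubles]\label{D}
Let $N$ be a complete negatively curved locally symmetric manifold of finite volume, and let $H<\pi_1(N)$ be generated by a primitive closed geodesic. There is a finite index subgroup $\De'<\pi_1(N)$ containing $H$ such that $\De'\star_H\De'$ embeds in some $\SL_d(\C)$ as a relatively Anosov subgroup, for the manifold of line--hyperplane flags. The peripheral subgroups are the conjugates of the cusp subgroups of the two factors.
\end{maintheorem}

\begin{remark}
Quasiconvexity of the edge groups is necessary in Theorem \ref{B}, but we do not know whether it follows from the other two conditions. Also, as in \cite{TW}, our combinations create no new cusps, whereas Maskit's theorems allow some.
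\end{remark}

Under our hypotheses, long elements of a vertex group are not known to contract the sets $X_e$, so the arguments of \cite{DK} do not apply directly. We cut normal forms into blocks. Runs of long blocks contract small neighborhoods of the limit sets, and the interactive system is needed only to pass the finitely many short blocks. The proof of Theorem \ref{A} uses no abstract combination theorem for hyperbolic groups.

\subsection*{Organization of the paper}
Sections \ref{sec:trees} and \ref{sec:prelim} contain preliminaries on trees and on discrete subgroups. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}. In \S\ref{sec:D} we prove a virtual amalgam theorem and deduce Theorem \ref{D}.

\section{Preliminaries on groups acting on trees}\label{sec:trees}

An edge $e$ has origin $o(e)$ and terminus $t(e)$. Removing its interior leaves two subtrees, and $T_e$ denotes the one containing $t(e)$. All paths are reduced. If $e=e_0,\dots,e_m=e'$ is a path, we write $e\le e'$ and $d(e,e')=m$, and call $m$ the {\em length} of the path. Note that $e\le e'$ if and only if $\bar e'\le\bar e$.

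Fix a finite set $E_0$ that contains exactly one edge from each $\G$-orbit and is closed under reversal. A {\em frame} of an edge $e$ is an element $p\in\G$ with $p^{-1}e\in E_0$, and $p^{-1}e$ is the {\em type} of $e$. The frames of $e$ form a coset $\G_ep$ and are also the frames of $\bar e$. Each element of $\G$ is a frame of finitely many edges. Define the {\em half-space}
\[
\G^+(e)=\{p\in\G\mid p\text{ is a frame of some }e'\ge e\}.
\]
Then $\g\G^+(e)=\G^+(\g e)$ and $\G=\G^+(e)\cup\G^+(\bar e)$.

A {\em framed path} $\pi$ is a path $e_0,\dots,e_m$ together with a frame $p_i$ of each $e_i$. Its {\em letters} are $r_i=p_{i-1}^{-1}p_i$, and its {\em value} is
\[
g(\pi)=p_0^{-1}p_m=r_1\cdots r_m.
\]
Types, letters and values do not change when $\pi$ is translated by an element of $\G$. If $p_0=1$, then $\pi$ runs from its initial type $a$ to the edge $g(\pi)b$, where $b$ is its terminal type. So the triple $(a,g(\pi),b)$ determines the edges of $\pi$.

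\section{Preliminaries on discrete subgroups}\label{sec:prelim}

\subsection{Contracting sequences}
Antipodality is a symmetric, open, $G$-invariant relation on $\F$, and no point is antipodal to itself. The set $C(y)$ of points antipodal to $y$ is open and dense. We fix a Riemannian metric on $\F$. For compact sets, $Z_n\to x$ means Hausdorff convergence to $\{x\}$.

A sequence $(g_n)$ in $G$ is {\em contracting with poles $(x,y)$}, written $g_n\ctr(x,y)$, if $g_n\to x$ uniformly on compact subsets of $C(y)$. It is {\em regular} if every subsequence has a contracting subsequence. We write $g_n\to x$ if it is regular and all its contracting subsequences have first pole $x$. A subset $S$ is {\em regular} if every sequence of distinct elements of $S$ is regular. The {\em limit set} $\La(S)$ of any subset $S$ is the set of first poles of contracting sequences in $S$. We use the following facts; see \cite[\S4]{KLP} and \cite[\S3.1]{DK}.

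\begin{enumerate}[(F1)]
\item Poles are unique, $g_n\ctr(x,y)$ implies $g_n^{-1}\ctr(y,x)$, and limit sets are compact.
\item Let $Z,Z'$ be compact with $Z^\circ\ne\emptyset$. If $g_n\ctr(x,y)$ and $g_nZ\subset Z'$, then $x\in Z'$. If $g_nZ\to x$, then $g_n\to x$ \cite[Lemmas 3.4 and 3.7]{DK}.
\item If $g_n\ctr(x,y)$, then $cg_nc'\ctr(cx,c'^{-1}y)$ for $c,c'\in G$. If also $h_n\ctr(x',y')$ with $x'\in C(y)$, then $g_nh_n\ctr(x,y')$.
\item Let $B'\subset B^\circ$, where $B,B'$ are compact with nonempty interiors and $B\subset C(z)$ for some $z$. If $g_{n+1}g_n^{-1}B\subset B'$ for all $n$, then $(g_n)$ is regular \cite[Lemma 3.6]{DK}.
\end{enumerate}

We also use a Pl\"ucker representation (cf.\ \cite[\S3]{GGKW}). Let $\ell_x$ be the top exterior power of the nilradical of the stabilizer of $x\in\F$; it is a line in a fixed exterior power of $\mathfrak g$. Choose a Euclidean norm there, let $\|g\|$ be the operator norm, and put $|g|_x=|gu|/|u|$ for $0\ne u\in\ell_x$. If $g_n\ctr(x,y)$, the Cartan decomposition shows that $\|g_n\|\to\infty$, and that every limit of $g_n/\|g_n\|$ has image $\ell_x$ and is nonzero on $\ell_z$ for $z\in C(y)$. This gives:

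\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item Let $g_n\ctr(x,y)$. Then $\|hg_n\|/\|g_n\|\to|h|_x$ for each $h\in G$. If $z_n\to z\in C(y)$, then $|g_n|_{z_n}\ge c\|g_n\|$ for some $c>0$ and all large $n$. If $h_n\to z\in C(y)$ is a sequence in $G$, then likewise $\|g_nh_n\|\ge c\|g_n\|\|h_n\|$.
\end{enumerate}

\subsection{Transverse and relatively Anosov subgroups}
A subgroup $\De$ is {\em transverse} if it is regular and distinct points of $\La(\De)$ are antipodal. It then acts on $\La(\De)$ as a convergence group. A point $x\in\La(\De)$ is {\em conical} if there is a sequence $\delta_n\ctr(x,y)$ in $\De$ with $\delta_n^{-1}x\to x'\ne y$. It is {\em parabolic} if its stabilizer $P$ has $\La(P)=\{x\}$, and {\em bounded parabolic} if moreover $P$ acts cocompactly on $\La(\De)\setminus\{x\}$. Parabolic points are not conical \cite[Theorem 3A]{Tukia}.

A transverse group is {\em relatively Anosov} if each limit point is conical or bounded parabolic; see \cite[\S3]{CZZ2}. The stabilizers of the parabolic points are the {\em peripheral} subgroups.

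A subgroup is Anosov if and only if it is transverse and all its limit points are conical. When there are at least three limit points, this is part of \cite[Theorem 1.1]{KLP}. The cases of no limit point or one limit point are immediate. If $\La(\De)=\{x,y\}$, then $\delta\mapsto\log|\delta|_x$ is a proper homomorphism on a subgroup of index at most two, by (F5). So $\De$ is virtually cyclic and asymptotically embedded, that is, Anosov. Finally, a subgroup of an Anosov group is quasiconvex if and only if it is Anosov \cite[Theorem 1.1 and Remark 1.2]{KLP}.

\subsection{Dynamical cocompactness}
Suppose that $\De$ is transverse and $\De=HR$ with $\La(R)\cap\La(H)=\emptyset$. By (F3), every subset $S\subset\De$ with $HS=S$ satisfies
\begin{equation}\label{eq:cocpt}
\La(S)\setminus\La(H)=H\,\La(R\cap S).
\end{equation}

We call $H$ {\em fully quasiconvex} in $\De$ if each point of $\La(H)$ is either conical for $H$, or is a bounded parabolic point of $\De$ whose stabilizer meets $H$ in a finite index subgroup. For relatively Anosov $\De$, this covers the fully quasiconvex subgroups of \cite{Dahmani}. In the setting of relatively hyperbolic groups, versions of the next two lemmas appear in \cite{GP,TW}.

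\begin{lemma}\label{lem:P}
The stabilizer $P$ of a bounded parabolic point $x$ of a transverse group $\De$ is dynamically cocompact in $\De$.
\end{lemma}

\begin{proof}
If $\La(\De)=\{x\}$, then $P=\De$. Otherwise fix distinct $z_1,z_2\in\La(\De)$ and a compact set $Z\subset\La(\De)\setminus\{x\}$ with $PZ=\La(\De)\setminus\{x\}$. For each coset $P\g$, choose $i$ with $d(\g^{-1}x,z_i)\ge\frac12d(z_1,z_2)$, and then choose $r\in P\g$ with $rz_i\in Z$. Let $R$ be the set of these $r$.

Suppose that $r_n\ctr(x,y)$ with $r_n\in R$, all with the same $i$. Since $r_nz_i$ stays away from $x$, we have $y=z_i$. But $r_n^{-1}x$ stays away from $z_i$. So $x$ is conical, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Q}
A fully quasiconvex subgroup $H$ of a transverse group $\De$ is dynamically cocompact.
\end{lemma}

\begin{proof}
Let $R=\{r\in\De\mid\|r\|\le\|hr\|\text{ for all }h\in H\}$. The norm is proper on $\De$, so $\De=HR$. Suppose that $r_n\in R$ and $r_n\to x\in\La(H)$.

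Assume first that $x$ is conical for $H$, with sequence $(h_m)$. By (F5), $|h_m^{-1}|_x=1/|h_m|_{h_m^{-1}x}\to0$. So some $h\in H$ has $|h|_x<1$, and then $\|hr_n\|<\|r_n\|$ for large $n$, a contradiction.

Assume now that $x$ is bounded parabolic for $\De$, with stabilizer $P$. Since $P\cap H$ has finite index in $P$, Lemma \ref{lem:P} gives $\De=(P\cap H)R'$ with $x\notin\La(R')$. Write $r_n=h_ns_n$ accordingly. After extraction, $(s_n)$ is constant or converges to a point other than $x$. Hence $(h_n)$ leaves every finite set, and $h_n\ctr(x,x)$. By (F5), $\|r_n\|\ge c\|h_n\|\|s_n\|>\|h_n^{-1}r_n\|$ for large $n$, again a contradiction.
\end{proof}

\subsection{Limit sets of half-spaces}
Put $\La^+(e)=\La(\G^+(e))$. We record three properties. First, $\La^+(e')\subset\La^+(e)$ if $e\le e'$. Second,
\begin{equation}\label{eq:vertex}
\La_v\subset\La^+(e)\quad\text{for all vertices }v\in T_e,
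\end{equation}
because $\G_vq\subset\G^+(e)$ when $q$ is a frame of the edge $e'\ge e$ with $t(e')=v$. Third, for $b\in E_0$,
\begin{equation}\label{eq:repel}
p_nb\ge e\ \text{ and }\ p_n\ctr(x,y)\quad\Longrightarrow\quad x\in\La^+(e)\ \text{ and }\ y\in\La^+(\bar b).
\end{equation}
Indeed, if $q$ is a frame of $e$, then $p_n^{-1}q$ is a frame of $p_n^{-1}\bar e\ge\bar b$.

\begin{lemma}\label{lem:far}
Let $(X_e)$ be an interactive system of depth $k$, and let $e\le e'$.
\begin{enumerate}[(i)]
\item If $d(e,e')\ge k$, then $\La^+(e')\subset X_e$.
\item If $d(e,e')\ge3k$, then $\La^+(e')$ is antipodal to $\La^+(\bar e)$.
\item If $k=1$, then $\La^+(e)\subset X_e$, and (ii) holds whenever $d(e,e')\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is a frame of an edge $e''\ge e'$ of type $b$, then $pX_b=X_{e''}\subset X_e$. So (i) follows from (F2). If $e=e_0,\dots,e_m=e'$ with $m\ge3k$, then (i) gives $\La^+(e')\subset X_{e_{2k}}$ and $\La^+(\bar e)\subset X_{\bar e_k}$, which proves (ii). If $k=1$, then $X_{e''}\subset X_e$ for all $e''\ge e$, and the same argument gives (iii).
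\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Assume the hypotheses of Theorem \ref{A}, and let $k$ be the depth. Put
\[
I=\bigcup_v\La_v,\qquad I(e)=\bigcup_{v\in T_e}\La_v\subset\La^+(e).
\]
Compatibility says that
\begin{equation}\label{eq:comp}
I(e)\setminus\La_e\ \text{ is antipodal to }\ I(\bar e).
\end{equation}
Suppose that $x\in\La_v$ and $y\in\La_w$ are not antipodal. Then $x\in\La_e$ for every edge $e$ between $v$ and $w$. Hence $x\in\La_w$, and so $x=y$. Thus distinct points of $I$ are antipodal. Also, $I(e')\setminus\La_{e'}\subset I(e)\setminus\La_e$ if $e\le e'$.

For an end $\e$ of $T$, put $\La_\e=\bigcap_j\La^+(e_j)$, where $(e_j)$ is any ray to $\e$. By Lemma \ref{lem:far}(ii),
\begin{equation}\label{eq:end}
\La_\e\ \text{ is antipodal to }\ \La^+(\bar e)\ \text{ for every edge $e$ pointing toward $\e$.}
\end{equation}
In particular, $\La_\e$ is antipodal to $I$ and to $\La_{\e'}$ for $\e'\ne\e$.

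\subsection{Normal paths}
Let $a\in E_0$ and $v=t(a)$. The frames of all edges with origin $v$ form a finite union of cosets $\G_vc$. By dynamical cocompactness, this union equals $\G_aR_a$ for a subset $R_a$ with $\La(R_a)\subset\La_v\setminus\La_a$. A framed path with types $a_0,\dots,a_m$ is {\em normal} if $r_i\in R_{a_{i-1}}$ for all $i$. Subpaths and translates of normal paths are normal.

\begin{lemma}\label{lem:normal}
Every path has a normal framing with any prescribed last frame.
\end{lemma}

\begin{proof}
We choose the frames from right to left. Given $p_i$, let $q$ be any frame of $e_{i-1}$, and let $a$ be the type of $e_{i-1}$. Then $q^{-1}p_i$ is a frame of an edge with origin $t(a)$, so $q^{-1}p_i=hr$ with $h\in\G_a$ and $r\in R_a$. Put $p_{i-1}=qh$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\pi_n$ be normal paths of a fixed length $m$, with initial type $a$ and terminal type $b$. After extraction, either all letters are independent of $n$, or
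\[
g(\pi_n)\ctr(x,y)\quad\text{with}\quad x\in I(a)\setminus\La_a,\quad y\in I(\bar b).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that all types are independent of $n$. Write $g(\pi_n)=r_ng'_n$, where $r_n$ is the first letter and $g'_n$ is the value of the remaining path, which has initial type $a_1$.

The $r_n$ all map $o(a_1)$ to $t(a)$, so they lie in one coset $\G_{t(a)}c$. After extraction, either $r_n=r$ is constant, or $r_n\ctr(x_1,y_1)$ with $x_1\in\La_{t(a)}\setminus\La_a$ and $y_1\in\La_{o(a_1)}$. By induction, either the letters of $g'_n=g'$ are constant, or $g'_n\ctr(x_2,y_2)$ with $x_2\in I(a_1)\setminus\La_{a_1}$ and $y_2\in I(\bar b)$. We apply (F3).

If only $(g'_n)$ is contracting, the poles of the product are $(rx_2,y_2)$, and $rx_2\in I(ra_1)\setminus\La_{ra_1}\subset I(a)\setminus\La_a$. If only $(r_n)$ is contracting, the poles are $(x_1,g'^{-1}y_1)$, and $g'^{-1}o(a_1)\in T_{\bar b}$. If both are contracting, then $y_1$ is antipodal to $x_2$ by \eqref{eq:comp}, and the poles are $(x_1,y_2)$.
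\end{proof}

\subsection{Long and short blocks}
For $a\in E_0$, let $Z_a^+$ be the limit set of the values of all normal paths of length at most $2k$ with initial type $a$. Let $Z_a^-$ be the limit set of the inverses of the values of those with terminal type $a$. These sets are compact. By Lemma \ref{lem:bounded}, $Z_a^+\subset I(a)\setminus\La_a$ and $Z_a^-\subset I(\bar a)$, so they are antipodal to each other.

Choose mutually antipodal compact neighborhoods $U_a^\pm$ of $Z_a^\pm$ with nonempty interiors. This is possible even if $Z_a^+$ or $Z_a^-$ is empty. Indeed, extend $a=e_0$ to a line $(e_j)$, and first add a point of $X_{e_{2k}}$ to $Z_a^+$ and a point of $X_{\bar e_{-2k}}$ to $Z_a^-$. The enlarged sets are still antipodal, by Lemma \ref{lem:far}(i).

A {\em block} is a normal path of length $2k$. A block with initial type $a$, value $w$, and terminal type $b$ is {\em long} if
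\[
wU_b^+\subset U_a^+\qquad\text{and}\qquad w^{-1}U_a^-\subset U_b^-,
\]
and {\em short} otherwise. If blocks with types $a,b$ have distinct values $w_n$, then after extraction $w_n\ctr(x,y)$ with $x\in Z_a^+$ and $y\in Z_b^-$. Therefore
\begin{equation}\label{eq:block}
w_nU_b^+\to x\qquad\text{and}\qquad w_n^{-1}U_a^-\to y.
\end{equation}
It follows that {\em short blocks have only finitely many values}.

We cut each normal path, starting from its beginning, into blocks and a remainder of length less than $2k$. The next lemma says that an initial run of long blocks determines the limit, whatever follows it.

\begin{lemma}\label{lem:absorb}
Let $\pi_n$ be normal paths with initial type $a$ whose first $j_n\ge1$ blocks are long. Let $V_n$ be the value and $b_n$ the terminal type of the subpath formed by these blocks. If $V_nU_{b_n}^+\to x$, then $g(\pi_n)\to x$.
\end{lemma}

\begin{proof}
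It suffices to prove convergence after extraction. Write $g(\pi_n)=W_nu_n$, where $W_n$ is the value of the maximal initial run of long blocks and $u_n$ is the value of the remaining path $\pi'_n$. We may assume that $\pi'_n$ has fixed initial and terminal types $b$ and $c$. Translate $\pi_n$ so that the first frame of $\pi'_n$ is $1$.

Since $W_nU_b^+\subset V_nU_{b_n}^+$, we have $W_n\ctr(x,y)$ for some $y$ after extraction. Moreover,
\[
W_n^{-1}U_a^-\subset U_b^-\qquad\text{and}\qquad W_n^{-1}X_{\bar a}\subset X_{\bar b}.
\]
The second inclusion holds because $\bar b\le W_n^{-1}\bar a$, with $d(\bar b,W_n^{-1}\bar a)\ge2k$. By (F2), $y\in U_b^-\cap X_{\bar b}$.

Suppose that the paths $\pi'_n$ have length less than $2k$. After extraction, $(u_n)$ is constant or converges to a point of $Z_b^+$, and such a point is antipodal to $y$. So $W_nu_n\to x$ by (F3).

Otherwise we may assume that each $\pi'_n$ begins with a short block. After extraction, the edges $b=f_0,\dots,f_{2k}$ of this block do not depend on $n$. Then $u_nX_c\subset X_{f_k}$, and the compact set $X_{f_k}$ is antipodal to $y\in X_{\bar b}$. Hence $W_nu_nX_c\subset W_nX_{f_k}\to x$, and (F2) applies.
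\end{proof}

\subsection{Regularity}

\begin{proposition}\label{prop:reg}
Let $\pi_n$ be normal paths with first edge $a\in E_0$, first frame $1$, and distinct values $g_n$. After extraction, $g_n\to x$, where either $x\in I(a)\setminus\La_a$ or $x\in\La_\e$ for an end $\e$ of $T_a$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bounded}, we may assume that the lengths tend to infinity. By a diagonal extraction, we may assume that the terminal type $c$ is constant and that, for each $j$, the $j$-th type is eventually constant and the $j$-th letter is either eventually constant or leaves every finite set.

Suppose that some letter leaves every finite set, and let the first such letter be $r_{j+1}$. Then $p_j$ and $e_j$ are eventually constant. Consider the subpaths starting at $e_j$. By Lemma \ref{lem:bounded}, after extraction the values of their first blocks are contracting, with first pole $x'\in p_j^{-1}(I(e_j)\setminus\La_{e_j})$. These blocks are long for large $n$. By \eqref{eq:block} and Lemma \ref{lem:absorb}, $p_j^{-1}g_n\to x'$. So $g_n\to p_jx'\in I(a)\setminus\La_a$.

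Now suppose that all letters are eventually constant. Then there is an infinite normal ray $(e_j,p_j)$ that agrees with $\pi_n$ on longer and longer initial segments. Let $\e$ be its end. For each $j$ we have $g_n\in\G^+(e_j)$ for large $n$, so any limit of $(g_n)$ lies in $\La_\e$. It remains to find a convergent subsequence.

\smallskip\noindent{\bf Case 1.} {\em Infinitely many blocks of the ray have the same value.}
We may take these blocks to have the same initial and terminal types. Let them start at the indices $i_1<i_2<\cdots$, and put $q_l=p_{i_l}$. Then $i_{l+1}\ge i_l+2k$, and the path
\[
(f_0,\dots,f_{2k})=q_l^{-1}(e_{i_l},\dots,e_{i_l+2k})
\]
does not depend on $l$. Put $B=X_{\bar f_k}$ and $B'=X_{\bar f_0}$. Then $B'\subset B^\circ$, the set $B$ is antipodal to $X_{f_{2k}}$, and for $l'>l$,
\[
q_lB=X_{\bar e_{i_l+k}}\subset X_{\bar e_{i_{l'}}}=q_{l'}B'.
\]
By (F4), $(q_l^{-1})$ is regular. By (F2), $q_l\ctr(x,y)$ along a subsequence, with $y\in B'$. Since $X_{f_k}$ is antipodal to $B'$, we get $X_{e_{i_l+k}}=q_lX_{f_k}\to x$ along this subsequence. Each of these sets contains $g_nX_c$ for all large $n$. So $g_n\to x$ by (F2).

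\smallskip\noindent{\bf Case 2.} {\em The values $w_1,w_2,\dots$ of the blocks of the ray leave every finite set.}
After removing a common initial segment from the ray and from the $\pi_n$, we may assume that all these blocks are long. Let the $j$-th block have types $b_{j-1},b_j$, and put $V_j=w_1\cdots w_j$. Then
\[
V_j^{-1}U_{b_0}^-\subset w_j^{-1}U_{b_{j-1}}^-.
\]
Pass to a subsequence of indices $j$ along which $b_j=b$ is constant. By \eqref{eq:block} and (F2), $V_j\ctr(x,y)$ along a further subsequence, with $y\in Z_b^-$. Along it, $V_jU_b^+\to x$. The sets $V_jU_{b_j}^+$ are nested, so the whole sequence of these sets converges to $x$. Lemma \ref{lem:absorb} now gives $g_n\to x$.
\end{proof}

\begin{proposition}\label{prop:half}
The group $\G$ is regular, and each edge $e$ has the following properties.
\begin{enumerate}[(i)]
\item $\La^+(e)$ is the union of $I(e)$ and the sets $\La_\e$, where $\e$ is an end of $T_e$.
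\item $\La^+(e)\setminus\La_e$ is antipodal to $\La^+(\bar e)$.
\item $\La^+(e)\setminus\La_e=\G_eD_e$ for a compact set $D_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $e=a\in E_0$. Let $S$ be the set of values of normal paths with initial type $a$, and put $D_a=\La(S)$. By Lemma \ref{lem:normal}, $\G^+(a)=\G_aS$. By Proposition \ref{prop:reg}, \eqref{eq:comp} and \eqref{eq:end}, the set $S$ is regular and $D_a$ is antipodal to $\La_a$. Now (F3) shows that $\G^+(a)$ is regular and that $\La^+(a)=\La_a\sqcup\G_aD_a$. This proves (iii) and, with Proposition \ref{prop:reg}, also (i). Part (ii) follows from (i), \eqref{eq:comp} and \eqref{eq:end}. Finally, $\G=\G^+(a)\cup\G^+(\bar a)$ is regular.
\end{proof}

\subsection{Ends and conical points}

\begin{lemma}\label{lem:shrink}
Let $f$ be an edge with origin $v$. Suppose that $\g_n\in\G_v$, that the edges $\g_nf$ are distinct, and that $\g_n\to x$. Then $\La^+(\g_nf)\to x$. If moreover $x\in\La_{\g_nf}$ for all $n$, then $x$ is conical.
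\end{lemma}

\begin{proof}
We may extract freely. By dynamical cocompactness, we can write $\g_n=\delta_nh_n$ with $h_n\in\G_f$ and $\delta_n\ctr(x_0,y)$, where $y\in\La_v\setminus\La_f$. By Proposition \ref{prop:half}(ii), $y$ is antipodal to $\La^+(f)\supset\La_f$. Hence $x_0=x$ by (F3), and $\La^+(\g_nf)=\delta_n\La^+(f)\to x$. Under the additional assumption, $\delta_n^{-1}x\in\La_f$ stays away from $y$.
\end{proof}

Note that any sequence of distinct edges with origin $v$ has a subsequence to which this lemma applies.

\begin{lemma}\label{lem:ends}
For each end $\e$, the set $\La_\e$ consists of one point, which is conical.
\end{lemma}

\begin{proof}
Let $(e_j)$ be a ray to $\e$. The compact sets $\La^+(e_j)$ are nested and nonempty, so there is a point $x\in\La_\e$. It does not lie in $\La_{e_j}$, by \eqref{eq:end}. Restrict to indices $j$ for which $e_j$ has a fixed type $a$. By Proposition \ref{prop:half}(iii), $e_j$ has a frame $q_j$ with $q_j^{-1}x\in D_a$. After extraction, $q_j^{-1}x\to x'\in D_a$ and $q_j\ctr(x_0,y)$, where $y\in\La^+(\bar a)$ by \eqref{eq:repel}. Thus $x'$ is antipodal to $y$. It follows that $x_0=x$ and that $x$ is conical.

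The paths $q_j^{-1}(e_j,\dots,e_{j+3k})$ all start at $a$. Put $\Sigma_j=q_j^{-1}\La^+(e_{j+3k})$, a set that contains $q_j^{-1}\La_\e$. After extraction there are two possibilities. If the paths are constant, then $\Sigma_j$ is a fixed compact set, antipodal to $y$ by Lemma \ref{lem:far}(ii). Otherwise there is a first position at which their edges are pairwise distinct, and these edges have a common origin. Then Lemma \ref{lem:shrink} shows that $\Sigma_j$ converges to a point, which must be $x'$. In both cases $q_j\Sigma_j\to x$, so $\La_\e=\{x\}$.
\end{proof}

\subsection{Parabolic points}

\begin{proposition}\label{prop:par}
Suppose that the vertex groups are relatively Anosov. Every nonconical point $x\in\La(\G)$ is bounded parabolic, and its stabilizer $P$ fixes a vertex.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:half}(i) and Lemma \ref{lem:ends}, $x\in I$. Let $T_x$ consist of the vertices and edges whose limit sets contain $x$; such subtrees also play a central role in \cite{Dahmani}. It is connected by compatibility, bounded by Lemma \ref{lem:far}(ii), and locally finite by Lemma \ref{lem:shrink}. So $T_x$ is a finite $P$-invariant tree. Therefore $P$ fixes a vertex, and $P_v=P\cap\G_v$ has finite index in $P$ for each $v\in T_x$. The point $x$ is not conical for $\G_v$, so it is bounded parabolic for $\G_v$. In particular, $\La(P)=\{x\}$.

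Each point of $\La(\G)\setminus\{x\}$ lies either in $\La_v\setminus\{x\}$ with $v\in T_x$, or in $\La^+(f)$ for an edge $f\notin T_x$ with origin $v\in T_x$. The group $P_v$ is cocompact on $\La_v\setminus\{x\}$. To treat the second kind of point, use Lemma \ref{lem:P} to write $\G_v=P_vR$ with $x\notin\La(R)$. Up to the action of $P_v$, the edges $f$ in question have the form $rf_i$, with $r\in R$ and $f_i$ in a finite list. The corresponding sets $\La^+(rf_i)$ do not contain $x$, by Proposition \ref{prop:half}(ii). They do not accumulate at $x$, by Lemma \ref{lem:shrink}. So they lie in a compact subset of $\La(\G)\setminus\{x\}$. As $T_x$ is finite, $P$ is cocompact on $\La(\G)\setminus\{x\}$.
\end{proof}

\subsection{Conclusion}
By Proposition \ref{prop:half} and Lemma \ref{lem:ends}, $\G$ is regular and $\La(\G)$ is the union of $I$ and the conical singletons $\La_\e$. Distinct points of $I$ are antipodal, and \eqref{eq:end} covers all other pairs. Hence $\G$ is transverse and $\e\mapsto\La_\e$ is the required bijection. By regularity $\ker\rho$ is finite, so it lies in a vertex group. A point that is conical for $\G_v$ is conical for $\G$, so $\G$ is Anosov if the vertex groups are. The relatively Anosov case is Proposition \ref{prop:par}.\qed

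\section{Proof of Theorem \ref{B}}\label{sec:B}

Assume that $\G$ is relatively Anosov, that its peripheral subgroups fix vertices, and that the edge groups are fully quasiconvex in $\G$. By Lemma \ref{lem:Q}, the edge groups are dynamically cocompact in $\G$.

We use the following model \cite{Yaman}, \cite[\S6]{Bowditch}. The group $\G$ acts properly on a proper geodesic hyperbolic space $Y$ with boundary $\La(\G)$. There is an invariant family of disjoint open horoballs centered at the parabolic points. It has finitely many orbits, and $\G$ is cocompact on the complement $Y_0$ of its union. For a base point $o\in Y_0$, we have $\g_no\to x$ if and only if $\g_n\to x$. If $\G$ is Anosov, $Y$ is a Cayley graph. (The case of a single limit point does not occur, since $\G$ fixes no vertex.)

\subsection{Limit sets of half-spaces}

\begin{lemma}\label{lem:sep}
For every edge $e$, we have $\La^+(e)\cap\La^+(\bar e)=\La_e$.
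\end{lemma}

\begin{proof}
One inclusion follows from \eqref{eq:vertex}. For the other, let $\g_n\in\G^+(e)$ and $\g'_n\in\G^+(\bar e)$ both converge to $x$. Along a geodesic from $\g_no$ to $\g'_no$, choose successive points of $Y_0$ such that consecutive ones are within distance $1$ or lie on a common horosphere. Approximating them by orbit points gives a chain $\g_n=g_0,\dots,g_l=\g'_n$. Each $g_io$ is uniformly close to the geodesic, and each $g_i^{-1}g_{i+1}$ lies in a fixed finite union of sets $cPc'$, with $P$ trivial or peripheral.

Each such $P$ fixes a vertex $v_P$. Let $\Sigma$ be a finite subtree containing $E_0$ and all the vertices $cv_P$ and $c'^{-1}v_P$. Then $g_i\Sigma$ meets $g_{i+1}\Sigma$, so $\bigcup_ig_i\Sigma$ is connected. It contains an edge $\ge e$ and an edge $\ge\bar e$, so it contains $e$. Hence some $g_i$ lies in $\G_e\Phi$, where $\Phi$ is a finite set independent of $n$. These elements converge to $x$ as $n\to\infty$, and so $x\in\La_e$.
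\end{proof}

Since $\G$ is transverse, $\La^+(e)\setminus\La_e$ is therefore antipodal to $\La^+(\bar e)$. By \eqref{eq:vertex}, the limit sets are compatible.

\begin{lemma}\label{lem:acyl}
There is $k\ge1$ such that $\La_e\cap\La^+(e')=\emptyset$ whenever $e\le e'$ and $d(e,e')\ge k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sep}, a point $x$ of this intersection lies in $\La_f$ for all $f$ with $e\le f\le e'$. So it suffices to bound, uniformly in $x$, the number of edges $f$ with $x\in\La_f$.

By dynamical cocompactness, any sequence of distinct edges has a subsequence $(\g_nf)$ with $\g_n\ctr(z,y)$ and $y\notin\La_f$. Then $\g_n\La_f\to z$, provided $\La_f\ne\emptyset$. This has two consequences. For each $\delta>0$, only finitely many edges have ${\rm diam}\,\La_f\ge\delta$. Also, a point that lies in $\La_f$ for infinitely many $f$ is conical. As there are finitely many orbits of parabolic points, the second statement gives the bound for parabolic $x$.

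Now let $x$ be nonparabolic and lie in $\La_{f_1},\dots,\La_{f_s}$. Then $x$ is conical for each $\G_{f_i}$, so there are points $z_i\in\La_{f_i}\setminus\{x\}$. A ray to $x$ meets $Y_0$ at arbitrarily late times, and eventually stays uniformly close to each geodesic $(z_i,x)$. So some $\g\in\G$ moves all these geodesics to within a uniform distance of $o$. Then ${\rm diam}\,\La_{\g f_i}\ge\delta$ for a uniform $\delta>0$, which bounds $s$.
\end{proof}

\subsection{Construction of the system}
We thicken compact fundamental sets, as in \cite[\S2]{DT}, but with radii that increase along the tree. The resulting sets are reminiscent of the multicones of \cite{BPS}.

For $b\in E_0$, write $\G=\G_bR_b$ with $\La(R_b)\cap\La_b=\emptyset$, and put $D_b=\La(R_b\cap\G^+(b))$. By \eqref{eq:cocpt}, $\G_bD_b=\La^+(b)\setminus\La_b$. This set is nonempty by Lemma \ref{lem:acyl}. Let $N_r$ denote the closed $r$-neighborhood. Choose $\delta_0>0$ such that $N_{2\delta_0}(D_b)$ is antipodal to $\La^+(\bar b)$ for all $b\in E_0$.

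Fix $0<\delta\le\delta_0$. A {\em piece} for an edge $e$ is a set
\[
p\,N_{(2-2^{-j})\delta}(D_b),\qquad\text{where } p\in\G,\ \ b\in E_0,\ \ pb\ge e,\ \ j=d(e,pb).
\]
Let $O_e$ be the union of all pieces for $e$, and put $X_e=O_e\cup\La_e$. This family is equivariant. The pieces with $j=0$ show that $\La^+(e)\setminus\La_e\subset O_e^\circ$. By \eqref{eq:repel},
\begin{equation}\label{eq:pieces}
p_nb\ge e\ \text{ and }\ p_n\to x\quad\Longrightarrow\quad p_nN_{2\delta_0}(D_b)\to x\in\La^+(e).
\end{equation}
Hence $X_e$ is compact, and it decreases to $\La^+(e)$ as $\delta\downarrow0$.

Let $e\le e'$ with $d(e,e')\ge k$, where $k$ is given by Lemma \ref{lem:acyl}. The radii increase strictly with $j$, so each piece for $e'$ lies in the interior of a piece for $e$. Also $\La_{e'}\subset\La^+(e)\setminus\La_e$. Thus $X_{e'}\subset O_e^\circ$. The following lemma therefore shows that $(X_e)$ is an interactive system of depth $k$.

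\begin{lemma}\label{lem:small}
If $\delta$ is small enough, then $O_e$ is antipodal to $X_{\bar e}$ for all $e$.
\end{lemma}

\begin{proof}
It suffices to treat $e=a\in E_0$. Let $Q$ be the union of $D_a$ and those pieces for $a$ that have $p\in R_a$. Then $O_a=\G_aQ$. By \eqref{eq:pieces}, $Q$ is compact, and as $\delta\downarrow0$ it decreases to the union of $D_a$ and the corresponding sets $pD_b$. Each $pD_b$ lies in $\La^+(pb)\setminus\La_{pb}$. By Lemma \ref{lem:sep}, it therefore lies in $\La^+(a)\setminus\La_a$. So the limit of $Q$ is antipodal to $\La^+(\bar a)$, which is the limit of $X_{\bar a}$. By compactness, $Q$ is antipodal to $X_{\bar a}$ for small $\delta$. Finally, $X_{\bar a}$ is $\G_a$-invariant.
\end{proof}

\subsection{Conclusion}
It remains to prove the last assertion of Theorem \ref{B}. Let the vertex groups be Anosov. If the edge groups are quasiconvex in them, then the edge groups are Anosov. So the ``if'' part follows from Lemma \ref{lem:Q} and Theorem \ref{A}. Conversely, let $\G$ be Anosov. The vertex groups are then quasiconvex in $\G$, and so are their intersections, the edge groups. Hence the edge groups are Anosov. They are thus quasiconvex in the vertex groups and fully quasiconvex in $\G$, and the first assertion applies.\qed

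\section{Proof of Theorem \ref{C}}\label{sec:C}

\subsection{Systems of depth one}
By transitivity of inclusion, an equivariant family $(X_e)$ of compact sets with nonempty interiors is an interactive system of depth one if and only if, for all distinct edges $e,e'$ with the same origin,
\begin{equation}\label{eq:one}
X_{e'}\subset X_{\bar e}^\circ\qquad\text{and}\qquad X_{e'}\text{ is antipodal to }X_e.
\end{equation}

\begin{proposition}\label{prop:one}
Suppose that there is an interactive system of depth one and that all vertex and edge groups are Anosov (resp.\ relatively Anosov). Then $\G$ is Anosov (resp.\ relatively Anosov) if and only if $\La_v\setminus\La_e$ is antipodal to $\La_w\setminus\La_e$ for every edge $e$ with endpoints $v,w$.
\end{proposition}

\begin{proof}
We first observe that if $\g\in\G_v$ fixes a point $x\in\La_v\cap\La_w$, then $\g\in\G_e$. Indeed, orient $e$ from $v$ to $w$. By Lemma \ref{lem:far}(iii), $x\in X_e\cap X_{\g e}$, and so $\g e=e$ by \eqref{eq:one}.

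Assume the antipodality condition. By Lemma \ref{lem:far}(iii), the limit sets are compatible. Let $x\in\La_e$ be nonconical for $\G_e$, and hence parabolic for $\G_e$. By the observation, $x$ has the same stabilizer in $\G_v$ as in $\G_e$. So it is parabolic for $\G_v$, and therefore bounded parabolic. Thus $\G_e$ is fully quasiconvex in $\G_v$, and Lemma \ref{lem:Q} and Theorem \ref{A} apply.

Conversely, let $\G$ be relatively Anosov. It is transverse, so we only need to show that $\La_v\cap\La_w\subset\La_e$. The groups $\G_v,\G_w$ act geometrically finitely on their limit sets, so they are relatively quasiconvex in $\G$. By \cite[Theorem 1.1]{Yang}, a point of $\La_v\cap\La_w$ that is not in $\La(\G_v\cap\G_w)=\La_e$ is parabolic for both groups. By the observation, its stabilizer in $\G_v$ lies in $\G_e$. So it does lie in $\La_e$, a contradiction.
\end{proof}

\subsection{Pairs and triples}
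If two open sets are antipodal, then each is antipodal to the closure of the other \cite[Lemma 4.1]{DK}. Replacing the sets of an interactive pair or triple by the closures of their interiors gives another such pair or triple. We make this replacement.

\begin{proof}[Proof of Theorem \ref{C}(i)]
The statement is trivial if $H$ equals $\G_A$ or $\G_B$. Otherwise, let $T$ be the Bass--Serre tree of $\G_A\star_H\G_B$, and let $e$ be the edge from the vertex of $\G_A$ to that of $\G_B$. Put $X_e=B$ and $X_{\bar e}=A$, and extend equivariantly. Since $A^\circ$ is antipodal to $B$ and $B^\circ$ is antipodal to $A$, condition \eqref{eq:one} holds. Apply Proposition \ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
In the Bass--Serre tree of the HNN extension, let $e_\pm$ be the edge from the vertex $M$ to the vertex $f^{\pm1}M$. Its stabilizer is $H_\pm$, and $\bar e_\pm=f^{\pm1}e_\mp$. Put $X_{e_\pm}=B_\pm$ and extend equivariantly, so that $X_{\bar e_\pm}=f^{\pm1}B_\mp$.

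Let $e'\ne e_\pm$ have origin $M$. Then either $X_{e'}\subset A^\circ$ or $X_{e'}=B_\mp$. Both $A^\circ$ and $B_\mp$ are antipodal to $B_\pm$, and $f^{\mp1}$ maps both into $B_\mp^\circ$. This verifies \eqref{eq:one}, and Proposition \ref{prop:one} applies.
\end{proof}

\subsection{An example}
We prove Theorem \ref{C}(iii). A flag in $\R^3$ is a pair $([u],[\varphi])$ of a point and a projective linear form with $\varphi(u)=0$. Two flags $([u],[\varphi])$ and $([u'],[\varphi'])$ are antipodal if and only if $\varphi(u')\varphi'(u)\ne0$. Let $a_1,a_2,a_3$ be a basis, and put
\[
b_1=a_1-a_2,\qquad b_2=-3a_1+5a_2-a_3,\qquad b_3=a_1-2a_2+a_3.
\]
Then
\[
a_1=3b_1+b_2+b_3,\qquad a_2=2b_1+b_2+b_3,\qquad a_3=b_1+b_2+2b_3.
\]
In terms of the dual bases, all $b_i^*(a_j)$ are positive, while $a_3^*(b_1)=0$. Let $\alpha$ and $\beta$ have the matrix ${\rm diag}(\lambda,1,\lambda^{-1})$ in the bases $(a_i)$ and $(b_i)$, respectively. For $\lambda>1$, they generate Anosov subgroups with trivial intersection. Their attracting flags
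\[
\alpha^+=([a_1],[a_3^*]),\qquad\beta^+=([b_1],[b_3^*])
\]
are distinct and not antipodal. We construct an interactive pair with antipodal interiors when $\lambda$ is large.

Let $P_A$ be a compact neighborhood of the projective triangle of nonnegative combinations of the $a_j$. Let $Q_B$ be a compact neighborhood of the corresponding triangle for the $b_i^*$. Take them so small that:
\begin{itemize}
\item no form in $Q_B$ vanishes at a point of $P_A$;
\item for $[u]\in P_A$, the three numbers $b_i^*(u)$ are nonzero and have the same sign;
\item for $[\varphi]\in Q_B$, the three numbers $\varphi(a_j)$ are nonzero and have the same sign.
\end{itemize}
For a small $\eta\le1/20$, put
\begin{align*}
P_B&=\{[b_1+sb_2+s'b_3]\mid0\le2s'\le s\le\eta\}\cup N_\eta([b_3]),\\
Q_A&=\{[a_3^*+ta_2^*+t'a_1^*]\mid0\le2t'\le t\le\eta\}\cup N_\eta([a_1^*]).
\end{align*}
For $u=b_1+sb_2+s'b_3$ and $\varphi=a_3^*+ta_2^*+t'a_1^*$ as in these definitions,
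\begin{align}
(a_j^*(u))_j&=(1-3s+s',\ -1+5s-2s',\ -s+s'),\label{eq:u}\\
(\varphi(b_i))_i&=(-t+t',\ -1+5t-3t',\ 1-2t+t').\label{eq:phi}
\end{align}
Hence $\varphi(u)\le-s/2-t/4$. Also $a_1^*(b_1)=a_1^*(b_3)=a_3^*(b_3)=1$. So, for small $\eta$, the only incident pair in $Q_A\times P_B$ is $([a_3^*],[b_1])$.

We claim that, for large $\lambda$ and all $n\ne0$,
\[
\beta^nP_A\subset P_B^\circ,\qquad\alpha^nQ_B\subset Q_A^\circ,\qquad\alpha^nP_B\subset P_A^\circ,\qquad\beta^nQ_A\subset Q_B^\circ.
\]
For $n>0$, the points of $\beta^nP_A$ have the form $[b_1+sb_2+s'b_3]$ with $s,s'$ positive and uniformly comparable to $\lambda^{-n},\lambda^{-2n}$. For $n<0$, they are close to $[b_3]$. This gives the first inclusion, and the second is proved in the same way.

In \eqref{eq:u}, the first two entries are bounded away from zero and the last two are nonpositive. So $[\alpha^nu]$ is within $O(1/\lambda)$ of $[a_1]$ for $n>0$. For $n<0$, it is within $O(1/\lambda)$ of the side joining $[a_2]$ to $[a_3]$ in the triangle. Points near $[b_3]$ are mapped close to $[a_1]$ or $[a_3]$. This gives the third inclusion. Similarly, \eqref{eq:phi} shows that $[\beta^n\varphi]$ is close to $[b_3^*]$ for $n>0$, and close to the side joining $[b_1^*]$ to $[b_2^*]$ for $n<0$. Forms near $[a_1^*]$ are mapped close to $[b_3^*]$ or $[b_1^*]$. This gives the fourth inclusion.

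Let $A$ be the set of flags in $P_A\times Q_A$, and $B$ the set of flags in $P_B\times Q_B$. These compact sets contain $\alpha^+$ and $\beta^+$, respectively. By the claim, $\alpha^nB\subset A^\circ$ and $\beta^nA\subset B^\circ$ for $n\ne0$; in particular, both interiors are nonempty. The projection from flags to points is open and $[b_1]\notin P_B^\circ$, so no flag in $B^\circ$ has point $[b_1]$. Hence $A$ is antipodal to $B^\circ$. Thus $(A,B)$ is an interactive pair with antipodal interiors, although $\langle\alpha,\beta\rangle$ is not even transverse.\qed

\section{An application to virtual amalgams and doubles}\label{sec:D}

The following result extends the virtual amalgam theorem of Dey and Tsouvalas \cite[Theorem 2.1]{DT} from Anosov to transverse groups. We use their choice of ping-pong sets.

\begin{proposition}\label{prop:virtual}
Let $\De_1,\De_2<G$ be transverse. Let $H$ be a common subgroup that is dynamically cocompact, separable, and of infinite index in both. Suppose that $\La(\De_1)\setminus\La(H)$ is antipodal to $\La(\De_2)\setminus\La(H)$. Then there are finite index subgroups $H<\De_i^0<\De_i$ with the following property. For all finite index subgroups $H<\De_i'<\De_i^0$, the natural map $\De'_1\star_H\De'_2\to G$ is injective with transverse image. The image is relatively Anosov if $\De_1$ and $\De_2$ are.
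\end{proposition}

\begin{proof}
Write $\De_i=HR_i$ with $D_i=\La(R_i)$ disjoint from $\La(H)$. The set $D_i$ is nonempty, because $H$ has infinite index. Put
\[
U_i=N_\delta(D_i),\qquad A_i=\La(H)\cup HU_i.
\]
For small $\delta$, the set $U_i$ is antipodal to $\La(H)$. So $A_i$ is compact, and by \eqref{eq:cocpt} it decreases to $\La(\De_i)$ as $\delta\downarrow0$. Since $D_1$ is antipodal to $\La(\De_2)$ and $D_2$ to $\La(\De_1)$, we can fix $\delta$ so that $HU_1$ is antipodal to $A_2$ and $HU_2$ is antipodal to $A_1$.

We claim that $\alpha A_2\subset HU_1^\circ$ for all $\alpha\in\De_1$ outside finitely many double cosets of $H$. Let $\alpha_n$ represent distinct double cosets, with $\alpha_n^{-1}\in R_1$. Write $\alpha_n=h_nr_n$ with $h_n\in H$ and $r_n\in R_1$. After extraction, $r_n\ctr(x,y)$ with $x\in D_1$, and $(h_n)$ is constant or contracting. By (F3), $(\alpha_n)$ is contracting with second pole $y$, so $y\in D_1$. Therefore $r_nA_2\to x\in U_1^\circ$, and the claim follows.

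By separability, some finite index subgroup $H<\De_1^0<\De_1$ avoids all exceptional double cosets other than $H$. Define $\De_2^0$ symmetrically. Then $A_1$ and $A_2$ satisfy \eqref{eq:one} on the Bass--Serre tree of $\De_1'\star_H\De_2'$. Passing from $\De_i$ to $\De_i'$ preserves the limit set, the dynamical cocompactness of $H$, and the relatively Anosov property. The limit sets are compatible by Lemma \ref{lem:far}(iii), so Theorem \ref{A} applies.
\end{proof}

In the next statement, the flag manifolds of $\SL_d(\R)$ and $\SL_d(\C)$ consist of line--hyperplane flags. The idea of conjugating one factor by a diagonal matrix over a larger field comes from \cite{DT,DoT}.

\begin{theorem}\label{thm:double}
Let $\De<\SL_d(\R)$ be a finitely generated transverse group with infinite limit set. Let $\g\in\De$ satisfy $\g^n\ctr(\g^+,\g^-)$ with $\g^+\ne\g^-$, and let $H<\De$ be the subgroup fixing both $\g^+$ and $\g^-$. There is a finite index subgroup $H<\De'<\De$ such that $\De'\star_H\De'$ embeds in $\SL_d(\C)$ as a transverse subgroup. It is relatively Anosov if $\De$ is.
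\end{theorem}

\begin{proof}
Choose a basis with $\g^+=([e_1],[e_d^*])$ and $\g^-=([e_d],[e_1^*])$. The group $H$ has limit set $\{\g^+,\g^-\}$, so it is Anosov, has infinite index, and is dynamically cocompact by Lemma \ref{lem:Q}. It consists of the elements of $\De$ that are block diagonal with blocks of sizes $1,d-2,1$. The entries of $\De$ lie in a finitely generated subring of $\R$, and such a ring is residually finite. An element outside $H$ has a nonzero entry outside the blocks, and this entry stays nonzero in some finite quotient ring. Thus $H$ is separable.

Regard $\De$ as a transverse subgroup of $\SL_d(\C)$, with the same limit set. The matrix $c={\rm diag}(i,1,\dots,1)$ centralizes $H$ and fixes $\g^\pm$. Let $([u],[\varphi])$ and $([u'],[\varphi'])$ be points of $\La(\De)\setminus\{\g^\pm\}$, with real representatives. They are antipodal to $\g^+$ and $\g^-$, so
\[
{\rm Im}\,\varphi(cu')=\varphi(e_1)e_1^*(u')\ne0,\qquad{\rm Im}\,\varphi'(c^{-1}u)=-\varphi'(e_1)e_1^*(u)\ne0.
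\]
Hence $\La(\De)\setminus\La(H)$ is antipodal to $\La(c\De c^{-1})\setminus\La(H)$. Apply Proposition \ref{prop:virtual} to $\De_1=\De$ and $\De_2=c\De c^{-1}$, and put $\De'=\De_1^0\cap c^{-1}\De_2^0c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The group $\pi_1(N)$ is a torsion-free lattice in a rank one group, so it is finitely generated and geometrically finite. A Pl\"ucker representation embeds it as a transverse subgroup $\De<\SL_d(\R)$ with an equivariantly homeomorphic limit set \cite[Proposition B.1]{CZZ1}. Thus $\De$ is relatively Anosov. Since $\De$ is torsion-free and the geodesic is primitive, $H$ is the full subgroup fixing both endpoints of its axis. Theorem \ref{thm:double} gives the embedding. The limit points of $H$ are conical, so for each parabolic point $x$ the tree $T_x$ in Proposition \ref{prop:par} is a single vertex. Hence the peripheral subgroups are exactly those of the vertex groups.
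\end{proof}

\end{document}
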